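\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\tuple}[1]{\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\triangleq}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Prob}[2]{\mathbf{Pr}_{#1}\left[#2\right]}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{A Short Proof of the FPTAS for Hardcore and Ising Models\\ on Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Lu, Yang and Zhang proved that the hardcore partition function of a
  bounded-degree hypergraph has a fully polynomial-time approximation
  scheme (FPTAS) whenever the activity is below the uniqueness
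  threshold for graphs, however large the edges are. We give a short,
  self-contained proof of this theorem. We compute the probability
  that a \emph{set} of vertices is occupied, removing one vertex of
  the set at a time. The resulting computation tree has bounded
  branching and contracts at every node, so edge sizes never enter the
  analysis. We also give a short proof of their theorem for the
  anti-ferromagnetic Ising model, with a slightly larger range of
  parameters.
\end{abstract}

\section{Introduction}

Correlation decay is one of the main sources of deterministic
algorithms for approximate counting. One writes a marginal probability
in terms of marginals of smaller instances, unrolls this recursion to
logarithmic depth, and shows that the values placed at the leaves
hardly matter. In this way Weitz~\cite{Wei06} obtained an FPTAS for
the hardcore model on graphs of maximum degree $\Delta$ at every
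activity below
\[
  \lambda_c(\Delta)\defeq\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}},
  \qquad\text{where }\lambda_c(2)\defeq\infty .
\]
The method was later extended to anti-ferromagnetic two-spin
systems~\cite{LLY12,SST14,LLY13}. For $\Delta\ge3$ and
$\lambda>\lambda_c(\Delta)$ there is no FPTAS unless
$\mathrm{NP}=\mathrm{RP}$~\cite{SS14,GSV16}.

On hypergraphs a vertex can have arbitrarily many neighbors even when
its degree is bounded. Liu and Lu~\cite{LL15} found a recursion with
two layers, one for the edges at a vertex and one for the vertices of
each edge, and used it to settle the case $\lambda=1$, $\Delta\le5$.

The closest earlier work is that of Lu, Yang and Zhang~\cite{LYZ16},
who reached the threshold $\lambda_c(\Delta)$ for every $\Delta$. They
charge each edge a depth logarithmic in its size, and bound a decay
rate weighted by a small power of that size. The bound takes
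Karamata's inequality, a monotonicity argument in which the edge sizes
vary continuously, and an analysis of the graph recursion at its fixed
point. Bencs and Buys~\cite{BB23} later found a second route: they
prove that the partition function has no zeros in a complex
neighborhood of $(0,\lambda_c(\Delta))$, and then apply the
interpolation algorithm of~\cite{GMPST24}. That route gives polynomial
time when the edge sizes are bounded.

\subsection{Our results}

Our main contribution is a short proof of the following theorem. The
models are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Lu, Yang and Zhang~\cite{LYZ16}]\label{thm:hardcore}
  Fix $\Delta\ge2$ and $0<\lambda<\lambda_c(\Delta)$. The hardcore
  partition function with activity $\lambda$ has an FPTAS on
  hypergraphs of maximum degree at most $\Delta$ and arbitrary edge
  sizes.
\end{theorem}

The whole proof is in Section~\ref{sec:hardcore}. It uses only the
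mean value theorem and the Cauchy--Schwarz and AM--GM inequalities.
The case $\Delta=2$, which includes counting weighted edge
covers~\cite{LLZ14}, needs no separate treatment.

We also reprove the second result of~\cite{LYZ16}.

\begin{theorem}\label{thm:ising}
  Fix $\Delta\ge2$, $\lambda>0$ and
  $1-\frac{\sqrt{\e}}{\Delta-1+\sqrt{\e}}<\beta<1$. The Ising
  partition function with interaction $\beta$ and external field
  $\lambda$ has an FPTAS on hypergraphs of maximum degree at most
  $\Delta$ and arbitrary edge sizes.
\end{theorem}

The hypothesis in~\cite{LYZ16} is
$\beta\ge1-\frac{2}{2\e^{-1/2}\Delta+3}
=1-\frac{\sqrt{\e}}{\Delta+3\sqrt{\e}/2}$, which implies ours. The
improvement is only in the lower-order term.

\subsection{Our techniques}

The main change is in what we recurse on. A node of our computation
tree holds the probability that a set $S$ is fully occupied. If $S$
has several vertices, this probability is the product of \emph{two}
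others: one for a single vertex, and one for the rest of $S$. If $S$
is a single vertex, it is given by the usual graph recursion in at most
$\Delta-1$ set probabilities. A large edge therefore becomes a long
path in the tree, and is truncated like any other path.

For this to work, multiplying two probabilities must be a strict
contraction in the same coordinate as the graph recursion. Write each
probability as $\tanh^2y$. The partial derivatives of the product rule
then add up to exactly $\tanh(y_1+y_2)$, which is bounded away from
$1$. This identity replaces the optimization over edge sizes
in~\cite{LYZ16}. We also assemble the partition function edge by edge,
which removes the usual exceptional root of degree $\Delta$.

The other ingredients are known. Composing our two rules gives the
recursion of~\cite{LL15}. Adding edges one at a time is the chain rule
behind the local lemma~\cite{EL75}, and it is used to derive that
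recursion in~\cite{BB23}. The coordinate $y$ is the potential function
of Li, Lu and Yin~\cite{LLY13}, also used in~\cite{LYZ16}. In this
coordinate the product rule is the ``tanh rule'' of iterative
decoding~\cite{HOP96}. The AM--GM step that produces $\lambda_c$
appears in the work of Chen and Jiang on
graphs~\cite[Section~3.1]{CJ26}.

For the Ising model we keep the recursion and the logarithmic
potential of~\cite{LYZ16}, including their observation that the two
monochromatic events of an edge share their first marginal. We again
let the $j$th vertex of an edge lie $j$ levels down. Their
optimization over three variables and the edge size then reduces to
$1+t\le\e^t$, concavity and a geometric series.

\subsection{Discussion and open problems}

Theorem~\ref{thm:ising} does not reach the graph threshold
$1-2/\Delta$, and our argument leaves that gap open. The proof of
Theorem~\ref{thm:hardcore} gains nothing from a lower bound on the edge
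sizes; see~\cite{BGGGS19,HSZ19} for results that do. Finally, the
exponent in our running time depends on $\Delta$. Yin and
Zhang~\cite{YZ26} recently removed this dependence for graphs when
$\lambda/\lambda_c(\Delta)$ is bounded away from $1$, and one may ask
for the same on hypergraphs.

\section{Preliminaries}\label{sec:prelim}

A hypergraph $H$ consists of a finite vertex set $V$ and a list of
nonempty subsets of $V$, its edges. Edges may repeat, and degrees count
repetitions. We write $H+S$ for $H$ with the set $S$ appended as a new
edge, and $S-v$ for $S\setminus\set{v}$. Throughout,
\[
  d\defeq\Delta-1 .
\]
The input $G$ has $n$ vertices and maximum degree at most $\Delta$, so
it has $m\le\Delta n$ edges.

An FPTAS is a deterministic algorithm that, given $G$ and
$0<\eps<1/2$, outputs $\hat Z$ with $|\ln\hat Z-\ln Z(G)|\le\eps$ in
time polynomial in $n$ and $1/\eps$. As in~\cite{LYZ16}, the parameters
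$\Delta,\lambda,\beta$ are constants. We count arithmetic operations.
For rational parameters the bit complexity is polynomial too, because
every number we compute is the value of an arithmetic formula of
polynomial size.

\subsection{Hypergraph hardcore model}

A set $I\subseteq V$ is \emph{independent} if it contains no edge. The
partition function with activity $\lambda>0$ is
$Z(H)\defeq\sum_I\lambda^{\abs{I}}$, summed over independent sets. The
Gibbs measure $\mathbf{Pr}_H$ gives $I$ probability
$\lambda^{\abs{I}}/Z(H)$.

\subsection{Hypergraph two state spin model}

Here each edge $e$ carries a pair of positive weights
$(\beta_e,\gamma_e)$. For $\sigma\in\set{0,1}^V$ let
\[
  w_e(\sigma)\defeq
  \beta_e^{\mathbf{1}[\sigma\equiv0\text{ on }e]}\,
  \gamma_e^{\mathbf{1}[\sigma\equiv1\text{ on }e]},
  \qquad
  w(\sigma)\defeq\lambda^{\abs{\sigma^{-1}(1)}}\prod_e w_e(\sigma).
\]
The partition function is $Z(H)\defeq\sum_\sigma w(\sigma)$, and the
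Gibbs measure gives $\sigma$ probability $w(\sigma)/Z(H)$. The Ising
model is the case $\beta_e=\gamma_e=\beta$. Thus
Theorem~\ref{thm:ising} follows from the next theorem, which is proved
in Appendix~\ref{sec:ising}.

\begin{theorem}\label{thm:twostate}
  Fix $\Delta\ge2$, $\lambda>0$ and $0<\beta<1$ with
  $(\Delta-1)(1-\beta)<\sqrt{\e}\,\beta$. The partition function of
  the two state spin model has an FPTAS on hypergraphs of maximum
  degree at most $\Delta$ whose weights $\beta_e,\gamma_e$ all lie in
  $[\beta,1]$.
\end{theorem}

This contains the corresponding general theorem of~\cite{LYZ16}. (If
$\Delta\le1$, the edges are disjoint and $Z$ is an explicit product.)

\section{Hypergraph Hardcore Model}\label{sec:hardcore}

\subsection{Recursion for occupation probabilities}

For a nonempty set $S$ of vertices of $H$, let
\[
  p(H,S)\defeq\Prob{H}{S\subseteq I}.
\]
Removing a vertex $v$ from an independent set that contains it leaves
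an independent set and divides the weight by $\lambda$. Hence
$p(H,S)\in[0,\mu]$, where $\mu\defeq\lambda/(1+\lambda)$.

Adding the edge $S$ destroys exactly the independent sets that contain
$S$, so $Z(H+S)=Z(H)(1-p(H,S))$. Repeating this gives
\begin{equation}\label{eq:chain}
  Z(H+S_1+\dots+S_k)
  =Z(H)\prod_{i=1}^k\bigl(1-p(H+S_1+\dots+S_{i-1},\,S_i)\bigr).
\end{equation}

Let $e_1,\dots,e_k$ be the edges of $H$ that contain a vertex $v$. We
use two operations.
\begin{itemize}
\item $H\setminus v$ is obtained by deleting $v$ and the edges
  $e_1,\dots,e_k$.
\item If $\set{v}$ is not an edge, then
  $H/v\defeq(H\setminus v)+(e_1-v)+\dots+(e_k-v)$.
\end{itemize}
Call the pair $(H,S)$ \emph{admissible} if $H+S$ has maximum degree at
most $\Delta$.

\begin{lemma}\label{lem:recursion}
  Let $v\in S$. If $\set{v}$ is an edge of $H$, then $p(H,S)=0$.
  Otherwise,
  \begin{align}
    p(H,S)&=p(H,\set{v})\cdot p(H/v,\,S-v)
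    &&\text{if }\abs{S}\ge2,\label{eq:product}\\
    \frac{p(H,S)}{1-p(H,S)}
    &=\lambda\prod_{i=1}^k\bigl(1-p(H_i,\,e_i-v)\bigr)
    &&\text{if }S=\set{v},\label{eq:vertex}
  \end{align}
  where $H_i\defeq(H\setminus v)+(e_1-v)+\dots+(e_{i-1}-v)$. If
  $(H,S)$ is admissible, then $k\le d$ and every pair on the
  right-hand sides is admissible.
\end{lemma}

\begin{proof}
  The first claim is clear, so suppose that $\set{v}$ is not an edge.
  The independent sets of $H$ that avoid $v$ are those of
  $H\setminus v$. The ones that contain $v$ are the sets
  $I\cup\set{v}$ with $I$ independent in $H/v$. Conditioning on
  $v\in I$ therefore gives~\eqref{eq:product}. Likewise the left-hand
  side of~\eqref{eq:vertex} equals $\lambda Z(H/v)/Z(H\setminus v)$,
  and~\eqref{eq:chain} turns this into the right-hand side.

  For the last claim, $v$ has degree $k+1$ in $H+S$. Moreover, no
  vertex has larger degree in $H+\set{v}$, in $H/v+(S-v)$ or in
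  $H_i+(e_i-v)$ than it has in $H+S$.
\end{proof}

\subsection{The algorithm}

We cut the recursion off at depth $L$. Fix an order on the vertices and
put $p_0(H,S)\defeq0$. For $L\ge1$, compute $p_L(H,S)$ by the
applicable case of Lemma~\ref{lem:recursion}, taking $v$ to be the
first vertex of $S$ and using $p_{L-1}$ in place of $p$ on the
right-hand side. By induction all these estimates lie in $[0,\mu]$.

\begin{lemma}\label{lem:decay}
  If $\lambda<\lambda_c(\Delta)$, there is $\alpha\in(0,1)$, depending
  only on $\lambda$ and $\Delta$, such that
  \[
    \abs{p_L(H,S)-p(H,S)}\le2\sqrt{\lambda}\,\alpha^L
  \]
  for every admissible pair $(H,S)$ and every $L\ge0$.
\end{lemma}

We prove this in Section~\ref{sec:decay}, after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:hardcore}]
  List the edges of $G$ as $S_1,\dots,S_m$, and let $G_i$ be $G$ with
  only its first $i-1$ edges. Each pair $(G_i,S_i)$ is admissible, and
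  by~\eqref{eq:chain},
  \[
    Z(G)=(1+\lambda)^n\prod_{i=1}^m\bigl(1-p(G_i,S_i)\bigr).
  \]
  Output the same product $\hat Z$ with $p_L$ in place of $p$. The
  function $\ln(1-x)$ is $(1+\lambda)$-Lipschitz on $[0,\mu]$, so
  Lemma~\ref{lem:decay} gives
  \[
    |\ln\hat Z-\ln Z(G)|\le\Delta n\cdot(1+\lambda)\cdot2\sqrt{\lambda}\,\alpha^L .
  \]
  This is at most $\eps$ for some $L=O(\log(n/\eps))$. Each call makes
  at most $\max\set{2,d}\le\Delta$ recursive calls, so the running time
  is $\Delta^L\,\mathrm{poly}(n)=\mathrm{poly}(n/\eps)$.
\end{proof}

\subsection{Correlation decay}\label{sec:decay}

Represent a probability $p\in[0,\mu]$ by
$y=\phi(p)\defeq\artanh\sqrt{p}$. Then
\[
  p=\tanh^2y,\qquad 1-p=\frac{1}{\cosh^2y},\qquad\frac{p}{1-p}=\sinh^2y,
\]
and $y$ ranges over $[0,M]$, where
$M\defeq\arsinh\sqrt{\lambda}\le\sqrt{\lambda}$. In this coordinate the
rules~\eqref{eq:product} and~\eqref{eq:vertex} become the smooth maps
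\[
  f(y_1,y_2)\defeq\artanh\tuple{\tanh y_1\tanh y_2},
  \qquad
  g(y_1,\dots,y_k)\defeq\arsinh\frac{\sqrt{\lambda}}{\cosh y_1\cdots\cosh y_k}.
\]

\begin{lemma}\label{lem:contraction}
  If $\lambda<\lambda_c(\Delta)$, there is $\alpha\in(0,1)$, depending
  only on $\lambda$ and $\Delta$, such that
  $\|\nabla f\|_1\le\alpha$ on $[0,M]^2$ and $\|\nabla g\|_1\le\alpha$
  on $[0,M]^k$ for every $k\le d$.
\end{lemma}

\begin{proof}
  For $f$, put $s=\tanh y_1$ and $t=\tanh y_2$. Then
  \[
    \|\nabla f\|_1=\frac{t(1-s^2)+s(1-t^2)}{1-s^2t^2}
    =\frac{s+t}{1+st}=\tanh(y_1+y_2)\le\tanh2M<1 .
  \]

  For $g$, put $q_i=\tanh^2y_i$ for $i\le k$ and $q_i=0$ for
  $k<i\le d$. Let $Q=\sum_{i=1}^dq_i$ and
  $R=\sinh^2g=\lambda\prod_{i=1}^d(1-q_i)\le\lambda$. Differentiating
  $\ln\sinh g$ gives $\partial g/\partial y_i=-\tanh g\,\tanh y_i$, so
  by Cauchy--Schwarz,
  \begin{equation}\label{eq:cs}
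    \|\nabla g\|_1^2=\frac{R}{1+R}\Bigl(\sum_{i=1}^d\sqrt{q_i}\Bigr)^2
    \le\frac{dQR}{1+R}=\frac{R+(dQ-1)R}{1+R}.
  \end{equation}
  Let $\theta\defeq\lambda/\lambda_c(\Delta)\in[0,1)$. We claim that
  $(dQ-1)R\le\theta$. This is clear if $Q\le1/d$. Otherwise the $d+1$
  numbers $Q-1/d,\,1-q_1,\dots,1-q_d$ are positive and have mean
  $(d-1)/d$, so AM--GM gives
  \[
    (dQ-1)R=\lambda d\tuple{Q-\frac1d}\prod_{i=1}^d(1-q_i)
    \le\lambda d\tuple{\frac{d-1}{d}}^{d+1}=\theta .
  \]
  Now~\eqref{eq:cs} yields
  $\|\nabla g\|_1^2\le\frac{R+\theta}{1+R}\le\frac{\lambda+\theta}{1+\lambda}<1$.
  Take
  $\alpha\defeq\max\bigl\{\tanh2M,\sqrt{(\lambda+\theta)/(1+\lambda)}\bigr\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
  We show by induction on $L$ that every admissible pair satisfies
  \[
    \abs{\phi(p_L(H,S))-\phi(p(H,S))}\le M\alpha^L .
  \]
  For $L=0$ both values lie in $[0,M]$. For $L\ge1$, either both values
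  are $0$, or they come from applying the same map, $f$ or $g$, to two
  points of a cube $[0,M]^k$. By induction these points differ by at
  most $M\alpha^{L-1}$ in each coordinate. The mean value theorem and
  Lemma~\ref{lem:contraction} then give the bound $M\alpha^L$. The
  lemma follows because $\tanh^2$ is $2$-Lipschitz and
  $M\le\sqrt{\lambda}$.
\end{proof}

\begin{thebibliography}{GMPST24}

\bibitem[BB23]{BB23}
F.~Bencs and P.~Buys.
Optimal zero-free regions for the independence polynomial of bounded
degree hypergraphs. arXiv:2306.00122, 2023.

\bibitem[BGGG\v{S}19]{BGGGS19}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg, H.~Guo and
D.~\v{S}tefankovi\v{c}.
Approximation via correlation decay when strong spatial mixing fails.
\emph{SIAM J. Comput.}, 48(2), 2019.

\bibitem[CJ26]{CJ26}
Z.~Chen and T.~Jiang.
Improved mixing of critical hardcore model.
arXiv:2505.07515, version of January 2026.

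\bibitem[EL75]{EL75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related
questions. In \emph{Infinite and Finite Sets}, 1975.

\bibitem[GMPST24]{GMPST24}
D.~Galvin, G.~McKinley, W.~Perkins, M.~Sarantis and P.~Tetali.
On the zeroes of hypergraph independence polynomials.
\emph{Combin. Probab. Comput.}, 33:65--84, 2024.

\bibitem[G\v{S}V16]{GSV16}
A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda.
Inapproximability of the partition function for the antiferromagnetic
Ising and hard-core models.
\emph{Combin. Probab. Comput.}, 25(4), 2016.

\bibitem[HOP96]{HOP96}
J.~Hagenauer, E.~Offer and L.~Papke.
Iterative decoding of binary block and convolutional codes.
\emph{IEEE Trans. Inform. Theory}, 42(2), 1996.

\bibitem[HSZ19]{HSZ19}
J.~Hermon, A.~Sly and Y.~Zhang.
Rapid mixing of hypergraph independent sets.
\emph{Random Structures Algorithms}, 54(4), 2019.

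\bibitem[LL15]{LL15}
J.~Liu and P.~Lu.
FPTAS for counting monotone CNF. In \emph{SODA}, 2015.

\bibitem[LLY12]{LLY12}
L.~Li, P.~Lu and Y.~Yin.
Approximate counting via correlation decay in spin systems.
In \emph{SODA}, 2012.

\bibitem[LLY13]{LLY13}
L.~Li, P.~Lu and Y.~Yin.
Correlation decay up to uniqueness in spin systems.
In \emph{SODA}, 2013.

\bibitem[LLZ14]{LLZ14}
J.~Liu, P.~Lu and C.~Zhang.
FPTAS for counting weighted edge covers. In \emph{ESA}, 2014.

\bibitem[LYZ16]{LYZ16}
P.~Lu, K.~Yang and C.~Zhang.
FPTAS for hardcore and Ising models on hypergraphs.
In \emph{STACS}, LIPIcs 47, 51:1--51:14, 2016. arXiv:1509.05494.

\bibitem[SS14]{SS14}
A.~Sly and N.~Sun.
Counting in two-spin models on $d$-regular graphs.
\emph{Ann. Probab.}, 42(6), 2014.

\bibitem[SST14]{SST14}
A.~Sinclair, P.~Srivastava and M.~Thurley.
Approximation algorithms for two-state anti-ferromagnetic spin systems
on bounded degree graphs. \emph{J. Stat. Phys.}, 155(4), 2014.

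\bibitem[Wei06]{Wei06}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{STOC}, 2006.

\bibitem[YZ26]{YZ26}
Y.~Yin and X.~Zhang.
Deterministic approximate counting beyond bounded degree.
arXiv:2611.41741, 2026.

\end{thebibliography}

\appendix

\section{FPTAS for the Hypergraph Ising Model}\label{sec:ising}

We prove Theorem~\ref{thm:twostate}. All edge weights lie in
$[\beta,1]$, and the hypothesis of the theorem says that
\[
  K\defeq\frac{\beta}{d(1-\beta)}>\e^{-1/2}.
\]
Instances created by the recursion may have empty edges. By the
definition of $w_e$, such an edge contributes the constant factor
$\beta_e\gamma_e$.

\subsection{The recursion and the algorithm}

Define
\[
  A(H,S)\defeq\Prob{H}{\sigma\equiv1\text{ on }S},\quad
  B(H,S)\defeq\Prob{H}{\sigma\equiv0\text{ on }S},\quad
  r(H,v)\defeq\ln\frac{\Prob{H}{\sigma(v)=1}}{\Prob{H}{\sigma(v)=0}},
\]
so that $A=B=1$ when $S$ is empty. The ratio $Z(H+e)/Z(H)$ is the
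expectation of $w_e$ in $H$. Hence, if $e$ is nonempty or one of its
weights is $1$,
\begin{equation}\label{eq:add}
  \frac{Z(H+e)}{Z(H)}=1-(1-\gamma_e)A(H,e)-(1-\beta_e)B(H,e).
\end{equation}

Let $e_1,\dots,e_k$ be the edges that contain $v$. Write $e_i^0$ for
the set $e_i-v$ with weights $(\beta_{e_i},1)$, and $e_i^1$ for the
same set with weights $(1,\gamma_{e_i})$. For $s\in\set{0,1}$ put
\[
  H|_{v=s}\defeq(H\setminus v)+e_1^s+\dots+e_k^s,
  \qquad
  H_i\defeq(H\setminus v)+e_1^1+\dots+e_{i-1}^1+e_{i+1}^0+\dots+e_k^0 .
\]
The configurations of $H$ with $\sigma(v)=s$ have total weight
$\lambda^sZ(H|_{v=s})$, and conditioning on $\sigma(v)=s$ gives the
Gibbs measure of $H|_{v=s}$. For $S=\set{u_1,\dots,u_\ell}$, listed in
a fixed vertex order, let $H_j^s$ be obtained from $H$ by pinning
$u_1,\dots,u_{j-1}$ to $s$ in this way.

\begin{lemma}\label{lem:ising-recursion}
  We have
  \begin{equation}\label{eq:ising-vertex}
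    r(H,v)=\ln\lambda+\sum_{i=1}^k
    \ln\frac{1-(1-\gamma_{e_i})A(H_i,e_i-v)}{1-(1-\beta_{e_i})B(H_i,e_i-v)} .
  \end{equation}
  Moreover $A(H,S)=\prod_{j=1}^\ell a_j$ and
  $B(H,S)=\prod_{j=1}^\ell b_j$, where
  \begin{equation}\label{eq:ising-set}
    a_j\defeq\frac{1}{1+\e^{-r(H_j^1,u_j)}},\qquad
    b_j\defeq\frac{1}{1+\e^{r(H_j^0,u_j)}} .
  \end{equation}
\end{lemma}

\begin{proof}
  Since $H_i+e_i^1=H_{i+1}+e_{i+1}^0$ for $i<k$, telescoping gives
  \[
    \frac{Z(H|_{v=1})}{Z(H|_{v=0})}
    =\prod_{i=1}^k\frac{Z(H_i+e_i^1)}{Z(H_i+e_i^0)}.
  \]
  Applying~\eqref{eq:add} to each numerator and denominator
  gives~\eqref{eq:ising-vertex}. The formulas for $A$ and $B$ are the
  chain rule for conditional probabilities.
\end{proof}

As before, $(H,S)$ is admissible if $H+S$ has maximum degree at most
$\Delta$, and we identify $(H,v)$ with $(H,\set{v})$. Admissibility
passes to the pairs on the right-hand sides of~\eqref{eq:ising-vertex}
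and~\eqref{eq:ising-set}, because pinning raises no degree and $H_i$
omits $e_i$. For admissible $(H,v)$ we have $k\le d$.

The truncated recursion is as follows. For $L\le0$ put
$r_L\defeq\ln\lambda$. For $L\ge1$:
\begin{itemize}
\item compute $A_L$ and $B_L$ by~\eqref{eq:ising-set}, using $r_{L-j}$
  in place of $r$ at the $j$th vertex;
\item compute $r_L$ by~\eqref{eq:ising-vertex}, using $A_L,B_L$ in
  place of $A,B$.
\end{itemize}
The algorithm stores $\e^{r_L}$, so it uses only arithmetic operations.

Two facts hold for both the true and the estimated values. First,
$a_1+b_1=1$, because $H_1^0=H_1^1=H$. Second, every numerator and
denominator in~\eqref{eq:ising-vertex} lies in $[\beta,1]$. So for
admissible pairs, $r$ and $r_L$ lie in
\[
  J\defeq[\ln\lambda-M,\ \ln\lambda+M],
  \qquad\text{where now } M\defeq d\ln(1/\beta).
\]

\begin{lemma}\label{lem:ising-decay}
  There is $\alpha\in(0,1)$, depending only on $\lambda$, $\beta$ and
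  $\Delta$, such that for every admissible $(H,S)$ and every $L\ge1$,
  \[
    \abs{A_L(H,S)-A(H,S)}+\abs{B_L(H,S)-B(H,S)}\le KM\alpha^L .
  \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:twostate}]
  Adding the edges of $G$ one at a time writes $Z(G)$ as
  $(1+\lambda)^n$ times $m$ factors of the form~\eqref{eq:add}, each
  for an admissible pair with a nonempty edge. Let $\hat Z$ be this
  product with $A_L,B_L$ in place of $A,B$. Since $a_1+b_1=1$, we have
  $A+B\le1$ and $A_L+B_L\le1$, so all true and estimated factors lie in
  $[\beta,1]$. By Lemma~\ref{lem:ising-decay},
  \[
    |\ln\hat Z-\ln Z(G)|\le m\cdot\frac{1-\beta}{\beta}\cdot KM\alpha^L,
  \]
  which is at most $\eps$ for some $L=O(\log(n/\eps))$.

  Let $T(L)$ be the largest number of calls to $r$ with positive
  subscript made in computing $r_L$, including the initial one. Then
  $T(L)\le1+2d\sum_{j=1}^{L-1}T(L-j)$, and so $T(L)\le(2d+1)^{L-1}$ by
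  induction. Each such call does $\mathrm{poly}(n)$ further work, and
  computing $\hat Z$ starts at most $2mn$ recursions of depth less than
  $L$. The running time is therefore $\mathrm{poly}(n/\eps)$.
\end{proof}

\subsection{Correlation decay}

\begin{lemma}\label{lem:ising-bound}
  Let $0<\rho<1$ and $K>\e^{-1/2}$. There is $\alpha\in(\rho,1)$ with
  the following property. For every $\ell\ge1$ and all
  $a_1,\dots,a_\ell,b_1,\dots,b_\ell\in(0,\rho]$ with $a_1+b_1=1$, the
  products $A=\prod_ja_j$ and $B=\prod_jb_j$ satisfy
  \begin{equation}\label{eq:weighted}
    \sum_{j=1}^\ell\alpha^{-j}\bigl(A(1-a_j)+B(1-b_j)\bigr)\le K .
  \end{equation}
\end{lemma}

\begin{proof}
  First omit the weights $\alpha^{-j}$. Put $t=\sum_j(1-a_j)$. Using
  $a_j\le\e^{-(1-a_j)}$ for $j\ge2$, and then $t\le\e^{t-1}$, we get
  \[
    At\le a_1\e^{1-a_1-t}\,t\le a_1\e^{-a_1}.
  \]
  The same holds for $B$. As $x\e^{-x}$ is concave on $[0,1]$, the
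  unweighted sum is at most
  $a_1\e^{-a_1}+b_1\e^{-b_1}\le\e^{-1/2}$.

  Since $A,B\le\rho^j$ for every $j\le\ell$, restoring the weights adds
  at most
  \[
    2\sum_{j\ge1}(\alpha^{-j}-1)\rho^j
    =\frac{2\rho}{\alpha-\rho}-\frac{2\rho}{1-\rho}.
  \]
  This is at most $K-\e^{-1/2}$ when $\alpha$ is close enough to $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ising-decay}]
  Put $\rho\defeq1/(1+\e^{-\abs{\ln\lambda}-M})<1$, so that
  $1/(1+\e^{\pm x})\le\rho$ for all $x\in J$. Take $\alpha$ from
  Lemma~\ref{lem:ising-bound} and use induction on $L$.

  We first check that $\abs{r_h-r}\le M\alpha^h$ for all admissible
  pairs and all integers $h<L$. For $h\le0$ this holds because
  $r\in J$. For $1\le h<L$, note that $x\mapsto\ln(1-(1-c)x)$ is
  $\frac{1-\beta}{\beta}$-Lipschitz on $[0,1]$ whenever
  $c\in[\beta,1]$. So~\eqref{eq:ising-vertex} and the induction
  hypothesis give
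  \[
    \abs{r_h-r}\le d\cdot\frac{1-\beta}{\beta}\cdot KM\alpha^h=M\alpha^h .
  \]

  If $S$ is empty there is nothing to prove. Otherwise regard $A$ and
  $B$ as functions on $J^{2\ell-1}$ of the log-ratios
  in~\eqref{eq:ising-set}, the first of which they share. With respect
  to their $j$th log-ratios, $A$ and $B$ have derivatives $A(1-a_j)$
  and $-B(1-b_j)$. These log-ratios are estimated with error at most
  $M\alpha^{L-j}$. Apply the mean value theorem to $\pm A\pm B$, with
  the signs chosen so that its increment is
  $\abs{A_L-A}+\abs{B_L-B}$. This increment is at most $M\alpha^L$
  times the left-hand side of~\eqref{eq:weighted} at some point of
  $J^{2\ell-1}$. At that point $a_1+b_1=1$ and all
  $a_j,b_j\le\rho$, so Lemma~\ref{lem:ising-bound} bounds the increment
  by $KM\alpha^L$.
\end{proof}

\end{document}
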